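# A short proof of the Migliore–Nagel theorem on powers of general linear forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Migliore and Nagel determined when multiplication by the square or the cube of a general linear form has maximal rank on a quotient of $K[x,y,z]$ by powers of general linear forms. We give a short, self-contained proof. We place the dual points on one curve $Y=X^c$ and count roots of polynomials in one variable. This treats both powers and all degrees at once. The same count extends their four-variable theorem to arbitrary exponents and proves the conjecture stated in their paper.

## 1. Introduction

Throughout, $K$ is a field of characteristic zero, $R=K[x,y,z]$, and $t^+=\max(t,0)$. "General" means "in a nonempty Zariski open set". A linear map has *maximal rank* if it is injective or surjective.

**Theorem 1** (Migliore–Nagel [MN, Theorem 1.1]). *Let $s\ge3$, let $a_1,\dots,a_s$ be positive integers, and let $L_1,\dots,L_s,L\in R$ be general linear forms. Put*
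$$I=(L_1^{a_1},\dots,L_s^{a_s}),\qquad A=R/I,\qquad p=\max\Big\{j:\sum_{a_i\le j}(j+1-a_i)\le j\Big\}.$$

*(a) The map $\times L^2:A_{j-2}\to A_j$ has maximal rank for every $j$.*

*(b) The map $\times L^3:A_{j-3}\to A_j$ fails to have maximal rank for some $j$ if and only if*
$$\#\{i:a_i\le p+1\}=p+2-\sum_{a_i\le p}(p+1-a_i)\ \ge\ 4,$$
*this number is even, and no $a_i$ equals $p+2$. In that case it fails only for $j=p+2$, where $\dim A_{p-1}=\dim A_{p+2}$ and the cokernel has dimension one.*

### Previous results

Schenck and Seceleanu [SS] proved that $\times L$ has maximal rank, even for arbitrary $L_i$. Part (a) was proved for $s=4$ by Migliore, Miró-Roig and Nagel [MMN]. Migliore and Miró-Roig [MM] proved (a) for equal exponents and (b) for four equal exponents. Almeida and Andrade [AA] proved (a) in general, independently of [MN].

The only proof of the full theorem known to me is that of [MN]. It uses [SS] to reduce to three separate computations. These use Bézout reductions, iterated Cremona transformations, and the Alexander–Hirschowitz theorem in the plane. Degenerate cases are handled by the strong Lefschetz property in two variables and for monomial complete intersections. A final case analysis invokes the non-speciality of plane linear systems in standard form, as does [AA].

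### What is new

The proof in Section 2 uses none of these tools and quotes no result beyond basic algebra. It bounds the cokernel of $\times L^k$ in terms of $k$ integers that form an arithmetic progression with difference $0$ or $-1$. For $k\le3$, the bound gives maximal rank unless these integers are $1,0,-1$. This is the source of the exception in (b).

Section 3 is not needed for Theorem 1. It uses the same count to prove two statements that go beyond [MN].

The ingredients have classical origins, and we prove what we need of each.

- The duality is that of Emsalem and Iarrobino [EI].
- The exact sequence (2) also appears in [MN, Proposition 4.2].
- Specializing points to a curve and dividing by its equation is the basic step of the Horace method [H].
- Separating fat points by products of linear forms is standard; see [CTV].
- Doubled rational curves are a familiar cause of special linear systems; see [CM, La].

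## 2. Proof of Theorem 1

### 2.1. The numerical condition

For an integer $j\ge1$, put
$$n=\#\{i:a_i<j\},\qquad q=\#\{i:a_i=j\}.$$
Call $j$ **critical** for $(a_1,\dots,a_s)$ if
$$q=0,\qquad n\text{ is even},\qquad \sum_{a_i<j}(j-a_i)=j. \tag{1}$$
This forces $n\ge2$. Call a critical degree **exceptional** if $n\ge4$.

The function $f(j)=j-\sum_i(j-a_i)^+$ is concave, $f(1)=1$, and $p+1$ is the largest integer at which $f$ is positive. So $f$ is positive on $[1,p+1]$ and strictly decreasing on the integers from $p+1$ on. Its only possible positive integer zero is therefore $p+2$. Moreover,
$$f(p+2)=p+2-\sum_{a_i\le p}(p+1-a_i)-\#\{i:a_i\le p+1\}.$$
Thus only $p+2$ can be exceptional, and the condition in (b) says exactly that it is. It suffices to prove the following.

> **Claim.** Let $k\in\{1,2,3\}$ and $j\ge1$. Then $\times L^k:A_{j-k}\to A_j$ has maximal rank unless $k=3$ and $j$ is exceptional. In that case its kernel and cokernel both have dimension one.

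Since $A_j=0$ for $j\ge a_1+a_2+a_3$, only finitely many degrees matter, and we may fix $k$ and $j$.

### 2.2. Translation to interpolation

After changing coordinates and rescaling, we may assume that
$$L=z,\qquad L_i=x+u_iy+v_iz,$$
where the $P_i=(u_i,v_i)$ are general points of $K^2$. Number the forms so that $a_1\le\dots\le a_s$, and put $m_i=j+1-a_i$. Then $m_i\ge2$ for $i\le n$, $m_i=1$ for the next $q$ indices, and $m_i\le0$ for the rest.

Let $B=R/(z^k)$. The rule $(g_i)\mapsto\sum g_iL_i^{a_i}$ defines maps
$$\Phi:\bigoplus_iR_{j-a_i}\to R_j,\qquad \varphi:\bigoplus_iB_{j-a_i}\to B_j.$$
The snake lemma, applied using the sequences $0\to R_{d-k}\xrightarrow{z^k}R_d\to B_d\to0$, gives an exact sequence
$$\ker\Phi\to\ker\varphi\to A_{j-k}\xrightarrow{\ \times L^k\ }A_j\to\operatorname{coker}\varphi\to0. \tag{2}$$
In particular, if $\varphi$ has maximal rank, then so does $\times L^k$.

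Since $k\le3$, we have $\dim B_d=\sum_{r=0}^{k-1}(d+1-r)$ for $d\ge1$. Also $\dim B_0=1$. Hence the dimension of the target of $\varphi$ minus that of its source is
$$\chi=\sum_{r=0}^{k-1}\Big(j+1-r-\sum_{i\le n}(m_i-r)\Big)-q. \tag{3}$$

To a linear functional $\lambda$ on $R_j$, attach the polynomial
$$F(X,Y)=\lambda\big((x+Xy+Yz)^j\big).$$
In characteristic zero this identifies $R_j^*$ with the space $K[X,Y]_{\le j}$ of polynomials of degree at most $j$. The functional $\lambda$ kills $(z^k)_j$ if and only if $\deg_YF<k$.

Now write $x+Xy+Yz=L_i+(X-u_i)y+(Y-v_i)z$. The coefficient of $(X-u_i)^\alpha(Y-v_i)^\beta$ in $F$ is then a nonzero constant times $\lambda(L_i^{j-\alpha-\beta}y^\alpha z^\beta)$. So
$$\lambda\text{ kills }(L_i^{a_i})_j\iff \operatorname{ord}_{P_i}F\ge m_i, \tag{4}$$
where $\operatorname{ord}$ is the order of vanishing. Therefore $\operatorname{coker}\varphi$ is dual to
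$$V=\{F:\ \deg F\le j,\ \ \deg_YF<k,\ \ \operatorname{ord}_{P_i}F\ge m_i\text{ for all }i\}.$$

### 2.3. Restriction to one curve

The next two statements hold for any number $s$ of general forms.

**Proposition 2.** *The map $\varphi$ has maximal rank unless $k=3$ and $j$ is critical. In that case its kernel and cokernel both have dimension one.*

*Proof.* The rank of $\varphi$ is largest for general points. So an upper bound for $\dim V$ at one configuration also holds for general points.

Put $c=\lfloor n/2\rfloor+1$, and take $P_1,\dots,P_n$ to be distinct points of the curve $Y=X^c$. For $0\le r\le k$, let
$$V_r=\{F:\ \deg F\le j-rc,\ \ \deg_YF<k-r,\ \ \operatorname{ord}_{P_i}F\ge m_i-r\text{ for }i\le n\}.$$
Then $V_k=0$.

Let $r<k$ and $F\in V_r$. The polynomial $F(X,X^c)$ has degree at most $j-rc+(k-1-r)(c-1)$ and is divisible by $\prod_{i\le n}(X-u_i)^{m_i-r}$. So it lies in a space of dimension $e_r^+$, where
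$$e_r=j+1-r+(k-1-2r)(c-1)-\sum_{i\le n}(m_i-r).$$
If $F(X,X^c)=0$, then $F=(Y-X^c)F_1$. The factor $Y-X^c$ has degree $c$, has $Y$-degree one, and has order one at each $P_i$ with $i\le n$. So $F_1\in V_{r+1}$. This proves $\dim V_r\le e_r^++\dim V_{r+1}$, and hence $\dim V_0\le\sum_re_r^+$.

Next choose the $q$ points with $m_i=1$ one at a time. As long as the remaining space of polynomials is nonzero, we can choose a point that lowers its dimension by one. For this configuration, and hence for general points,
$$\dim V\le\Big(\sum_{r=0}^{k-1}e_r^+-q\Big)^{+}. \tag{5}$$

From now on the points are general. The numbers $k-1-2r$ sum to zero, so (3) and the definition of $e_r$ give
$$\sum_{r=0}^{k-1}e_r-q=\chi,\qquad e_r-e_{r+1}=2c-1-n=\begin{cases}0&\text{if $n$ is odd,}\\ 1&\text{if $n$ is even.}\end{cases}$$
If the $e_r$ are all nonnegative or all nonpositive, then (5) reads $\dim V\le\chi^+$, so $\varphi$ has maximal rank. The only other possibility is
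$$k=3,\qquad n\text{ even},\qquad (e_0,e_1,e_2)=(1,0,-1).$$
If then $q\ge1$, (5) gives $V=0$, so $\varphi$ is surjective.

For $k=3$ we have $e_1=j-\sum_{i\le n}(j-a_i)$. So the remaining case is exactly that $k=3$ and $j$ is critical. Here $\chi=0$ and $\dim V\le1$, and we need only exhibit a nonzero element of $V$.

The polynomials of degree at most $n/2$ and $Y$-degree at most one form a space of dimension $n+1$. So one of them, $G\ne0$, vanishes at $P_1,\dots,P_n$. The polynomial
$$G^2\prod_{i\le n}(X-u_i)^{m_i-2}$$
has $Y$-degree at most two, order at least $m_i$ at $P_i$, and degree at most $\sum_{i\le n}(m_i-1)=j$. It therefore lies in $V$. ∎

### 2.4. No syzygies in an exceptional degree

**Lemma 3.** *If $j$ is exceptional, then $\Phi$ is injective.*

*Proof.* Only the indices $i\le n$ contribute, since $q=0$. Let $\mathfrak m_i$ be the maximal ideal of $P_i$. We show that the natural map
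$$\varepsilon:K[X,Y]_{\le j}\to\bigoplus_{i\le n}K[X,Y]/\mathfrak m_i^{m_i}$$
is surjective.

Fix $i\le n$. Join the other $n-1\ge3$ points in a closed polygon, and take the lines of its $n-1$ sides. These lines miss $P_i$, since no three of the points are collinear. Through each vertex $P_l$, take $m_l-2$ further lines that miss $P_i$. Let $Q$ be the product of the equations of all these lines. Then $Q(P_i)\ne0$, $\operatorname{ord}_{P_l}Q\ge m_l$ for $l\ne i$, and by (1),
$$\deg Q=\sum_{l\le n,\ l\ne i}(m_l-1)=j-(m_i-1).$$
As $Q$ is a unit modulo $\mathfrak m_i^{m_i}$, the subspace $Q\cdot K[X,Y]_{\le m_i-1}$ maps onto the $i$-th summand and to zero in the others. So $\varepsilon$ is surjective.

By (4), $\ker\varepsilon$ is the annihilator of $I_j$. Hence
$$\operatorname{rank}\Phi=\dim I_j=\operatorname{rank}\varepsilon=\sum_{i\le n}\binom{m_i+1}{2}=\sum_i\dim R_{j-a_i}.\qquad∎$$

### 2.5. Proof of the Claim

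Unless $k=3$ and $j$ is critical, Proposition 2 and (2) show that $\times L^k$ has maximal rank. So let $k=3$ and let $j$ be critical.

If $n=2$, then $A$ agrees with $R/(L_1^{a_1},L_2^{a_2})$ in degrees at most $j$. Since $L_1,L_2,L$ are coordinates, $L$ is a nonzerodivisor on that ring. So $\times L^3$ is injective.

If $n\ge4$, then $\ker\Phi=0$ by Lemma 3. By (2), the kernel and cokernel of $\times L^3$ are isomorphic to those of $\varphi$. Both have dimension one by Proposition 2.

This proves the Claim, and with it Theorem 1. ∎

## 3. Two further consequences

In this section $k\in\{1,2,3\}$ and all linear forms are general.

### 3.1. Four variables

**Corollary 4.** *Let $s\ge3$ and $C=K[x,y,z,w]/(L_0^k,L_1^{a_1},\dots,L_s^{a_s})$. The map $\times L:C_{j-1}\to C_j$ has maximal rank unless $k=3$ and $j$ is exceptional for $(a_1,\dots,a_s)$. In that case its kernel and cokernel both have dimension one.*

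*Proof.* Take $L_0=z$ and $L=w$, and put $T=K[x,y,z,w]/(z^k)$. Then $w$ is a nonzerodivisor on $T$, and $T/wT=B$. Define $\Psi:\bigoplus_iT_{j-a_i}\to T_j$ by $(g_i)\mapsto\sum g_iL_i^{a_i}$. The snake lemma gives an exact sequence
$$\ker\Psi\to\ker\varphi\to C_{j-1}\xrightarrow{\ \times L\ }C_j\to\operatorname{coker}\varphi\to0.$$
Now argue as in §2.5. For $n=2$, use that $L_0,L_1,L_2,L$ are coordinates. It remains to show that $\Psi$ is injective when $k=3$ and $j$ is exceptional.

Suppose that $\sum g_iL_i^{a_i}\in(z^3)$, where the $g_i$ are forms of degrees $j-a_i$, not all divisible by $z^3$. Divide by the largest power $z^r$ that divides all the $g_i$, so $r\le2$, and then set $z=0$. This gives a nonzero syzygy of degree $j-r$ among the $a_i$-th powers of general linear forms in $K[x,y,w]$. Multiplying it by $x^r$ contradicts Lemma 3. ∎

If all $a_i$ equal $t$, an exceptional degree exists exactly when $s$ is even and $s-1$ divides $t$. That degree is $st/(s-1)$. So Corollary 4 contains [MN, Theorem 1.2] and removes the assumption of equal exponents from its part (b).

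### 3.2. The strong Lefschetz property

**Corollary 5.** *Let $s\ge2$, $b\ge1$ and $D=R/(L_0^k,L_1^{a_1},\dots,L_s^{a_s})$. The map $\mu=\times L^b:D_{j-b}\to D_j$ has maximal rank unless $k=3$, $b<j$, and $j$ is exceptional for $(a_1,\dots,a_s,b)$. In that case its kernel and cokernel both have dimension one.*

*Proof.* Take $L_0=z$. We may assume $b\le j$. Let $\varphi'$ be the map $\varphi$ for the extended list $L_1^{a_1},\dots,L_s^{a_s},L^b$. Then $\operatorname{coker}\mu=\operatorname{coker}\varphi'$, and taking the coefficient of $L^b$ gives a surjection $\ker\varphi'\to\ker\mu$.

By Proposition 2, we may therefore assume that $k=3$ and that $j$ is critical for the extended list. Then $b<j$, $\dim\operatorname{coker}\mu=1$ and $\dim\ker\mu\le1$.

If $j$ is not exceptional for the extended list, then exactly one $a_i$ is at most $j$. Since $L$ is a nonzerodivisor modulo $(z^3,L_i^{a_i})$, the map $\mu$ is injective.

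If $j$ is exceptional, then (1) gives $(j-a_i)+(j-b)<j$ for all $i\le s$. Thus $j-b<a_i$, so $D_{j-b}=B_{j-b}$. The original list has an odd number of entries below $j$, so $\varphi$ has maximal rank. It is not surjective, because $\varphi'$ is not, so it is injective. A nonzero element of $\ker\varphi'$ therefore has a nonzero coefficient of $L^b$. Hence $\ker\mu\ne0$. ∎

The following is Conjecture 7.8 of [MN], where it is proved for $b\le t$.

**Corollary 6.** *In Corollary 5, let $k=3$ and $a_1=\dots=a_s=t$, with $s$ odd and $t\ge s$. Let $\rho$ be the top degree of $D$. Then $\times L^b$ fails to have maximal rank in some degree if and only if $s\mid b$ and $b<\rho$. It then fails in exactly one degree, with kernel and cokernel of dimension one.*

*Proof.* By Corollary 5, failure occurs in degree $j$ exactly when $j=t+b/s$ and $j>b$. Such an integer $j$ exists if and only if $s\mid b$ and $st-(s-1)b>0$.

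For $j>t$, Proposition 2 gives $\dim D_j=3\big(st-(s-1)j\big)^+$, which is positive at $j=t+1$. So $\rho$ is the largest integer with $(s-1)\rho<st$. Thus $b<\rho$ is equivalent to $st-(s-1)b\ge s$. When $s\mid b$, the left side is a multiple of $s$, so this is equivalent to $st-(s-1)b>0$. ∎
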